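\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nodal}{\mathcal{N}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\textbf{Nodal sets of thin curved and twisted tubes\\
up to the second transverse threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
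\noindent
We study the Dirichlet Laplacian in a tube of cross-section $\eps\omega$, rotating in an arbitrary way along a bounded curve in $\R^d$. Our estimates hold simultaneously for all eigenvalues below the second transverse band, whose number is of order $\eps^{-1}$. If $\omega$ is Lipschitz, the nodal set of the $n$th eigenfunction consists of exactly $n-1$ graphs over $\omega$, which lie within $C\eps^2$ of the zeros of a Sturm--Liouville eigenfunction, with $C$ independent of $n$. Both the rate and the spectral range are optimal. For a cross-section without any regularity, the nodal set still reaches the boundary. In three dimensions its location persists for such cross-sections if the tube is not twisted, and may fail otherwise.

\medskip\noindent
\textbf{MSC 2020:} 35B05, 35B25, 35J25, 35P15.\\
\textbf{Keywords:} Dirichlet Laplacian, nodal set, twisted tubes, Courant-sharp eigenfunctions.
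\end{abstract}

\section{Introduction}

Let $\lambda_1<\lambda_2\le\dots$ be the eigenvalues of the Dirichlet Laplacian in a bounded domain of $\R^d$, $d\ge2$, and let $u_1,u_2,\dots$ be corresponding real eigenfunctions. The \emph{nodal set} $\nodal(u_n)$ is the set of interior zeros of $u_n$. By Courant's theorem it cuts the domain into at most $n$ \emph{nodal domains}.

Payne \cite{Payne} conjectured that in the plane $\overline{\nodal(u_2)}$ always meets the boundary. Melas \cite{Melas} proved this for convex planar domains. Proofs for simply connected planar domains \cite{CLZ} and for convex domains in all dimensions \cite{Sun} have recently been announced. The statement is false for multiply connected planar domains \cite{HHN,FL} and for simply connected domains with $d\ge3$ \cite{Kennedy}.

In thin domains one can also ask where the nodal set lies. For convex domains this was answered by Jerison \cite{Jerison} and by Grieser and Jerison \cite{GJ}; see also \cite{BCM}. Our starting point is the theorem of Freitas and Krej\v{c}i\v{r}\'ik \cite[Thm.~2.3]{FK} on curved tubes of thickness $\eps$. It places $\nodal(u_n)$ within $O(\eps)$ of the zeros of a one-dimensional Schr\"odinger eigenfunction, under three restrictions: the index $n$ stays bounded as $\eps\to0$, the cross-section is $C^\infty$, and the tube is not twisted. A version for twisted tubes is conjectured in \cite[Rem.~2.5]{FK}.

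Convergence of nodal sets was later proved for thin layers by Krej\v{c}i\v{r}\'ik and Tu\v{s}ek \cite{KT}. Lampart \cite{Lampart} proved it for fibre bundles over closed manifolds, which allow twisting, and also determined the isotopy type of the nodal set for closed fibres over a circle. For three-dimensional twisted tubes, Borisov and Cardone \cite{BC} extended the asymptotics of \cite{BMT} to complete expansions of the first eigenfunctions. All these results concern a fixed index and smooth fibres. The adiabatic theory of \cite{LT,HLT} approximates the spectrum at higher energies too, for smooth fibres over a base without boundary, but it does not describe nodal sets there.

The aim of this paper is to lift the three restrictions together and to find out how far this can be done. We treat all eigenvalues up to the bottom of the second transverse band, with an arbitrarily small fixed margin. We allow any twisting and any Lipschitz cross-section, show that the nodal set is a union of graphs, and locate it with error $O(\eps^2)$ uniformly in $n$. We then show that the range cannot be enlarged, that the rate cannot be improved, and that the regularity of the cross-section cannot be dropped altogether. Payne's property, however, holds for every cross-section.

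As in \cite{FK}, we pass to a Schr\"odinger-type operator in a straight tube, and as in \cite{GJ,HLT} we split off the first transverse mode. Two further ingredients are needed. An asymmetric bound on the coupling between the modes allows us to reach the threshold. Barriers built from powers of the transverse ground state, combined with the boundary Harnack principle, take the place of smoothness up to the boundary.

Section~\ref{S2} contains the statements. Eigenvalues and eigenfunctions are estimated in Section~\ref{S3}, nodal sets are studied in Section~\ref{S4}, and optimality is proved in Section~\ref{S5}.

\section{Main results and ideas}\label{S2}

Let $d\ge2$ and $I:=(0,L)$. Let $\omega\subset\R^{d-1}$ be any bounded connected open set, and put $\Omega:=I\times\omega$, with points $(s,t)$. We write $\nabla'$ and $\Delta'$ for the gradient and the Laplacian in $t=(t_2,\dots,t_d)$. Let $E_1<E_2$ be the first two Dirichlet eigenvalues of $\omega$ and $\gamma:=E_2-E_1$. Let $J>0$ be the first eigenfunction, normalized in $L^2(\omega)$, and $\mathcal E$ the eigenspace of $E_2$.

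\subsection{The Laplacian in thin curved and twisted tubes}

Let $\Gamma:\overline I\to\R^d$ be a smooth unit-speed curve, and let $e_1=\dot\Gamma,e_2,\dots,e_d$ be \emph{any} smooth orthonormal frame along it. The curvature vector $\kappa$ and the skew-symmetric twisting matrix $\Theta$ are given by $\kappa_i:=\dot e_1\cdot e_i$ and $\Theta_{ij}:=e_i\cdot\dot e_j$, for $i,j\ge2$. We fix a constant $C_\Gamma$ and assume
\begin{equation}\label{class}
 \|\kappa\|_{C^2(\overline I)}+\|\Theta\|_{C^2(\overline I)}\le C_\Gamma .
\end{equation}
The \emph{tube} is $\Omega$ equipped with the metric induced by
\[
 \mathcal L(s,t):=\Gamma(s)+\eps\sum_{i=2}^d t_i\,e_i(s),
\]
which is an immersion for small $\eps$. If $\mathcal L$ is injective, the tube is isometric to the domain $\mathcal L(\Omega)$. We denote its Dirichlet eigenvalues by $\lambda_n$ and real eigenfunctions by $\Psi_n$. The tubes of \cite{FK} have $\Theta=0$, and the curvature bounds assumed there imply~\eqref{class}.

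Set
\begin{gather*}
 h:=1-\eps\,\kappa(s)\cdot t,\qquad a:=h^{-2},\qquad
 X:=(\Theta(s)t)\cdot\nabla',\qquad D:=\partial_s-X,\\
 V:=-\frac{|\kappa|^2}{4h^2}+\frac{D^2h}{2h^3}-\frac{5(Dh)^2}{4h^4}.
\end{gather*}
Our comparison operator is $Sf:=-(pf')'+qf$ in $L^2(I)$, with Dirichlet conditions, where
\begin{equation}\label{pq}
 p:=\int_\omega aJ^2\,dt,\qquad
 q:=\int_\omega\big(a(XJ)^2+VJ^2\big)\,dt+\frac{d}{ds}\int_\omega aJ\,XJ\,dt .
\end{equation}
This is the adiabatic operator of \cite{LT,HLT} in the present geometry. Its eigenvalues are $\mu_n$, its normalized real eigenfunctions are $\phi_n$, and $\nodal(\phi_n)=\{s_1<\dots<s_{n-1}\}$. All of these depend on $\eps$.

The second transverse band begins near $\eps^{-2}E_2+\nu$, where
\[
 \nu:=\min_{0\ne w\in H_0^1(I;\mathcal E)}\frac{\fn[w]}{\|w\|_{L^2(\Omega)}^2},
 \qquad \fn[w]:=\int_\Omega\Big(|Dw|^2-\frac{|\kappa|^2}{4}w^2\Big).
\]
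The number $\nu$ is the lowest eigenvalue of a system of ordinary differential equations and does not depend on $\eps$.

\begin{Theorem}\label{main}
For every $\delta>0$ there are positive constants $\eps_0$ and $C$, depending only on $\delta,L,C_\Gamma$ and $\omega$, such that the following holds for all $\eps\le\eps_0$ and all $n$ with
\begin{equation}\label{range}
 \lambda_n\le\eps^{-2}E_2+\nu-\delta .
\end{equation}
\begin{enumerate}
\item[(i)] $\lambda_n$ is simple, and $0\le\eps^{-2}E_1+\mu_n-\lambda_n\le C\eps^2n^2$.
\item[(ii)] $\Psi_n$ can be chosen so that $\psi_n:=\eps^{(d-1)/2}h^{1/2}\Psi_n$ satisfies
\[
 \sup_{s\in I}\|\psi_n(s,\cdot)-\phi_n(s)J\|_{L^2(\omega)}\le C\eps^2n .
\]
If $\partial\omega$ is smooth, then $|\psi_n(s,t)-\phi_n(s)J(t)|\le C\eps^2n\dist(t,\partial\omega)$ in $\Omega$.
\item[(iii)] If $n\ge2$, then $\overline{\nodal(\Psi_n)}\cap\partial\Omega\ne\varnothing$.
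\item[(iv)] If $\omega$ is Lipschitz, or if $d=3$ and $\Theta=0$, then $\Psi_n$ has exactly $n$ nodal domains, and for all $(s,t)\in\Omega$,
\[
 \dist\big(s,\nodal(\phi_n)\big)>C\eps^2\ \Longrightarrow\ \sgn\Psi_n(s,t)=\sgn\phi_n(s).
\]
\item[(v)] If $\omega$ is Lipschitz, then $\nodal(\Psi_n)$ is the disjoint union of $n-1$ graphs $\{s=g_j(t)\}$, where $g_j\in C^\infty(\omega)$ and $\sup_\omega|g_j-s_j|\le C\eps^2$.
\end{enumerate}
The number of indices satisfying \eqref{range} is $L\sqrt\gamma/(\pi\eps)+O(1)$.
\end{Theorem}

One may prefer a comparison operator that does not depend on $\eps$. Let $\mu_n^0$ and $\phi_n^0$ be the Dirichlet eigenvalues and normalized eigenfunctions of
\[
 S_0:=-\frac{d^2}{ds^2}+v_0,\qquad v_0:=-\frac{|\kappa|^2}{4}+\int_\omega(XJ)^2\,dt .
\]
For $d=3$ this is the operator found in \cite{BMT}.

\begin{Corollary}\label{cor}
Put $b:=2$ if $\Theta=0$ and $\int_\omega tJ^2\,dt=0$, and $b:=1$ otherwise. Under the hypotheses of Theorem~\ref{main}, $|\lambda_n-\eps^{-2}E_1-\mu_n^0|\le C\eps^bn^2$. With a suitable sign of $\phi_n^0$, parts (ii) and (iv) hold with $\phi_n^0$ and $\eps^b$ in place of $\phi_n$ and $\eps^2$.
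\end{Corollary}

For bounded $n$ and smooth $\omega$, the corollary contains \cite[Thm.~2.3]{FK} and, in every dimension, the twisted version conjectured there. The next result shows the limits of Theorem~\ref{main}. We write $K$ for the Dirichlet operator $-\Delta'-E_1$ restricted to $J^\perp\subset L^2(\omega)$. Note that $XJ\perp J$, because $X$ is divergence free.

\begin{Theorem}\label{sharp}\leavevmode
\begin{enumerate}
\item[(i)] \emph{The rate.} Let $\partial\omega$ be smooth. Fix the framed curve and $n\ge2$, and let $s^0$ be the $j$th point of $\nodal(\phi_n^0)$. Then for $t,t'\in\omega$,
\[
 \lim_{\eps\to0}\frac{g_j(t)-g_j(t')}{\eps^2}=\Upsilon(t)-\Upsilon(t'),
 \qquad \Upsilon:=\frac{2K^{-1}(X(s^0)J)}{J}.
\]
If $X(s^0)J\not\equiv0$, then $\Upsilon$ is not constant, so the graph of $g_j$ is not within $o(\eps^2)$ of any cross-section.
\item[(ii)] \emph{The range.} Fix any framed curve, any Lipschitz $\omega$, and $\delta,C_0>0$. For all small $\eps$, every orthonormal basis of eigenfunctions contains some $\Psi_n$ with $\lambda_n\le\eps^{-2}E_2+\nu+\delta$ for which Theorem~\ref{main}(v) fails with $C=C_0$.
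\item[(iii)] \emph{The cross-section.} There are a bounded connected open set $\omega\subset\R^2$ and a sequence $\eps_j\to0$ with the following property. For the straight tube of length $1$ twisted at unit speed, $\nodal(\phi_2)=\{\frac12\}$, but for each $\eps=\eps_j$ the set $\nodal(\Psi_2)$ contains points with $|s-\frac12|>\frac14$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For $d=3$, the condition in (i) holds whenever $\Theta(s^0)\neq0$ and $\omega$ is not invariant under rotations about the origin. For $d=3$, smooth $\omega$ and fixed $n$, information of order $\eps^2$ could also be extracted from the expansions in \cite{BC}. We do not decide whether Theorem~\ref{main}(iv) holds for all cross-sections when $d\ge4$ and $\Theta=0$.
\end{Remark}

\subsection{A Schr\"odinger-type operator in a straight tube}

We have $D\mathcal L=he_1$ and $\partial_{t_i}\mathcal L=\eps e_i$. Hence the vector fields $h^{-1}D$ and $\eps^{-1}\partial_{t_i}$ are orthonormal, the volume element is $\eps^{d-1}h\,ds\,dt$, and the eigenvalue equation is
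\begin{equation}\label{geom}
 -D(h^{-1}D\Psi)-\eps^{-2}\nabla'\cdot(h\nabla'\Psi)=\lambda h\Psi .
\end{equation}
The unitary substitution $\psi=\eps^{(d-1)/2}h^{1/2}\Psi$ turns it into $T\psi=\sigma\psi$ in $L^2(\Omega)$, where
\[
 T:=-DaD+\eps^{-2}(-\Delta'-E_1)+V,\qquad \sigma:=\lambda-\eps^{-2}E_1 .
\]
The operator $T$ is defined by its form $\ft$ on $H_0^1(\Omega)$, and we denote its eigenvalues by $\sigma_n$. By \eqref{class},
\begin{equation}\label{coeff}
 \|a-1\|_{C^2}+\big\|V+\tfrac14|\kappa|^2\big\|_\infty+\|p-1\|_{C^2}+\|q-v_0\|_\infty\le C\eps .
\end{equation}
An integration by parts shows that $\fs[f]:=\ft[fJ]$ is the form of $S$.

The proof of Theorem~\ref{main} has five steps:
\begin{enumerate}\itemsep0pt
\item coercivity on the higher transverse modes (Section~\ref{higher});
\item convergence of eigenvalues, by the minimax principle (Section~\ref{evs});
\item convergence of eigenfunctions, by a corrector and a boundary layer (Sections~\ref{efs} and~\ref{pointwise});
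\item contact with the boundary, by the sign of the boundary flux (Section~\ref{contact});
\item location of the nodal set, by estimating the quotient of $\Psi_n$ by a positive solution and its longitudinal derivative (Sections~\ref{Lip} and~\ref{domains}).
\end{enumerate}

\subsection{Comments on notation}

All functions are real. Unlabelled norms and inner products are those of $L^2$. We write $(\ft-\sigma)(u,v):=\ft(u,v)-\sigma(u,v)$, and similarly for other forms. The positive constants $c,C$ may change from line to line. In Sections~\ref{S3} and~\ref{S4} they depend only on $\delta,L,C_\Gamma,\omega$, and $\eps$ is small in terms of these data. We may assume $\delta\le1$ there. Note that $|\nu|\le C$. For $u$ on $\Omega$, $f$ on $I$ and $k\ge1$ we put
\[
 \|u\|_*^2:=\eps^2\|\partial_su\|^2+\|\nabla'u\|^2,\qquad
 \|f\|_{(k)}^2:=\|f'\|^2+k^2\|f\|^2 .
\]
With $\nabla=(\partial_s,\nabla')$, we have $c\|u\|\le\|u\|_*\le\|\nabla u\|\le\eps^{-1}\|u\|_*$ on $H_0^1(\Omega)$. Finally, $\varrho(t):=\dist(t,\partial\omega)$ and $Z_n:=\nodal(\phi_n)\cup\{0,L\}$.

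\section{The Schr\"odinger-type operator below the second threshold}\label{S3}

\subsection{The comparison operator}

The following lemma applies to both $S$ and $S_0$.

\begin{Lemma}\label{ode}
Uniformly in $m,n\ge1$:
\begin{enumerate}
\item[(i)] $cn^2\le1+|\mu_n|\le Cn^2$ and $|\mu_m-\mu_n|\ge c|m^2-n^2|$.
\item[(ii)] $cn^2\le n^2\phi_n^2+\phi_n'^2\le Cn^2$ and $|\phi_n''|\le Cn^2$ on $\overline I$.
\item[(iii)] Consecutive points of $Z_n$ are between $c/n$ and $C/n$ apart, and $|\phi_n(s)|\ge cn\dist(s,Z_n)$.
\item[(iv)] If $f\in H_0^1(I)$ and $|(\fs-\mu_n)(f,g)|\le\eta\|g\|_{(n)}$ for all $g\in H_0^1(I)$, then $f^\perp:=f-(f,\phi_n)\phi_n$ satisfies $\|f^\perp\|_\infty+n^{-1}\|f^\perp\|_{(n)}\le C\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i)--(iii), the Liouville transformation and \eqref{coeff} reduce the problem to $p=1$ and $|q|\le C$. Put $k:=n\pi/L$. Then $|\mu_n-k^2|\le C$, which gives $\mu_{n+1}-\mu_n\ge cn$ for large $n$. For each of the remaining $n$, the gap is bounded below uniformly over potentials with $|q|\le C$ \cite[Prop.~3.1(iii)]{FK}. This proves (i).

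The function $e:=k^2\phi_n^2+\phi_n'^2$ satisfies $|e'|\le Ce$, and its integral is comparable to $n^2$. This and the equation give (ii).

The lower bound on the spacing follows from (ii), and the upper bound from Sturm's comparison theorem. By (ii) there is $c_0>0$ such that $|\phi_n'|\ge cn$ wherever $|\phi_n|\le c_0$. From such a point $s$, moving so that $|\phi_n|$ decreases, we reach a zero within distance $|\phi_n(s)|/(cn)$. At the other points we use $\dist(s,Z_n)\le C/n$. This proves (iii).

For (iv), write $f^\perp=\sum_{m\ne n}f_m\phi_m$. The quantity $\|g\|_{(n)}^2$ is comparable to $\sum(m^2+n^2)(g,\phi_m)^2$. The hypothesis and (i) therefore give
\[
 \sum(m-n)^2f_m^2\le C\sum\frac{(\mu_m-\mu_n)^2}{m^2+n^2}f_m^2\le C\eta^2 .
\]
Hence $\sum|f_m|\le C\eta$ and $\sum(m^2+n^2)f_m^2\le Cn^2\eta^2$. The $\phi_m$ are uniformly bounded by (ii), so (iv) follows.
\end{proof}

\subsection{The higher transverse modes}\label{higher}

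Let $\ft_0$ be the form of $T_0:=-\partial_s^2+\eps^{-2}(-\Delta'-E_1)$, and let $\fw:=\ft-\ft_0$. The form $\fw$ is symmetric, so the weaker norm in the next estimate can be put on either argument.

\begin{Lemma}\label{asym}
For $u,v\in H_0^1(\Omega)$ we have $|\fw(u,v)|\le C\|u\|_*\|\nabla v\|$.
\end{Lemma}

\begin{proof}
Put $\dot X:=(\dot\Theta t)\cdot\nabla'$. For $u,v\in C_0^\infty(\Omega)$, two integrations by parts give $(\partial_su,Xv)=(Xu,\partial_sv)+(\dot Xu,v)$. Therefore
\[
 \fw(u,v)=((a-1)Du,Dv)-2(Xu,\partial_sv)-(\dot Xu,v)+(Xu,Xv)+(Vu,v).
\]
The claim follows from \eqref{coeff} and density.
\end{proof}

Let $\mathcal H_\perp$ consist of those $w\in H_0^1(\Omega)$ with $w(s,\cdot)\perp J$ for all $s$. Every element of $H_0^1(\Omega)$ is uniquely of the form $fJ+w$ with $f\in H_0^1(I)$ and $w\in\mathcal H_\perp$, and $\ft_0(fJ,w)=0$. Given $\sigma\le\gamma\eps^{-2}+\nu-\delta$, put
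\[
 k:=(1+|\sigma|)^{1/2},\qquad
 \tn w:=\begin{cases}\eps^{-1}\|w\|_*&\text{if }\sigma\le\frac12\gamma\eps^{-2},\\
 \|\nabla w\|&\text{otherwise.}\end{cases}
\]

\begin{Lemma}\label{coer}
For $f\in H_0^1(I)$ and $w\in\mathcal H_\perp$,
\begin{gather}
 \|\nabla w\|\le\tn w,\qquad \|w\|_*\le C\eps k\tn w,\label{A}\\
 |\fw(fJ,w)|\le C\eps\|f\|_{(k)}\tn w,\label{B}\\
 (\ft-\sigma)[w]\ge c\tn w^2 .\label{C}
\end{gather}
\end{Lemma}

\begin{proof}
Suppose first that $\sigma\le\frac12\gamma\eps^{-2}$. Then \eqref{A} is clear, and \eqref{B} follows from $|\fw(w,fJ)|\le C\|w\|_*\|\nabla(fJ)\|$. Since $\|\nabla'w\|^2\ge E_2\|w\|^2$, we have
\[
 (\ft_0-\sigma)[w]\ge\frac{\gamma}{2E_2}\,\eps^{-2}\|w\|_*^2 .
\]
As $|\fw[w]|\le C\eps^{-1}\|w\|_*^2$, we obtain \eqref{C}.

In the other case $\eps k\ge c$. This gives \eqref{A}. It also gives $\|fJ\|_*\le C\eps\|f\|_{(k)}$, and hence \eqref{B}. To prove \eqref{C}, write $w=w_2+w_3$, where $w_2(s,\cdot)$ is the orthogonal projection of $w(s,\cdot)$ onto $\mathcal E$. The gap in the transverse spectrum above $E_2$ yields
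\[
 (\ft_0-\gamma\eps^{-2})[w]\ge\|\partial_sw_2\|^2+c_1\eps^{-2}\|w_3\|_*^2 .
\]
By Lemma~\ref{asym},
\[
 |2\fw(w_3,w_2)|+|\fw[w_3]|+|\nu-\delta|\,\|w_3\|^2
 \le\tfrac12c_1\eps^{-2}\|w_3\|_*^2+C\eps^2\|\nabla w_2\|^2 .
\]
By \eqref{coeff}, $\|\partial_sw_2\|^2+\fw[w_2]\ge\fn[w_2]-C\eps\|\nabla w_2\|^2$. Finally, we have both $\fn[w_2]\ge\nu\|w_2\|^2$ and $\fn[w_2]\ge\frac12\|\nabla w_2\|^2-C\|w_2\|^2$. A convex combination of these gives $\fn[w_2]-(\nu-\delta)\|w_2\|^2\ge c\|\nabla w_2\|^2$. Adding the estimates proves \eqref{C}.
\end{proof}

\subsection{Convergence of eigenvalues}\label{evs}

Let $n$ satisfy \eqref{range}, and put $\sigma:=\sigma_n$. The minimax principle gives $-C\le\sigma\le\mu_n$, so $k\le Cn$. In the span of the first $n$ eigenfunctions of $T$, choose $fJ+w\ne0$ with $f\perp\phi_1,\dots,\phi_{n-1}$. By \eqref{B} and \eqref{C},
\[
 0\ge(\ft-\sigma)[fJ+w]\ge(\fs-\sigma)[f]-C\eps^2\|f\|_{(k)}^2+c\tn w^2 .
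\]
Thus $f\ne0$. Using $\|f'\|^2\le2\fs[f]+C\|f\|^2$ and $\fs[f]\ge\mu_n\|f\|^2$, we get $(1-C\eps^2)\mu_n\le\sigma+C\eps^2k^2$. Hence $0\le\mu_n-\sigma_n\le C\eps^2n^2$. By Lemma~\ref{ode}(i), $k$ is comparable to $n$, and consequently
\begin{equation}\label{nbound}
 \eps n\le C,\qquad |\sigma_n-\mu_n|\le C .
\end{equation}
These bounds are used throughout the sequel.

If $\sigma_{n\pm1}=\sigma_n$, then $n\pm1$ also satisfies \eqref{range}. This would give $cn\le|\mu_{n\pm1}-\mu_n|\le C\eps^2n^2\le C\eps n$, which is impossible. Theorem~\ref{main}(i) is proved.

If $N$ is the largest index satisfying \eqref{range}, then $\mu_N\le\gamma\eps^{-2}+C$ and $\mu_{N+1}\ge\gamma\eps^{-2}-C$. Since $\mu_n=(1+O(\eps))(n\pi/L)^2+O(1)$, the count in Theorem~\ref{main} follows.

\subsection{Convergence of eigenfunctions on each cross-section}\label{efs}

We drop the index $n$ and write $\psi=fJ+w$.

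\paragraph{The first mode.}
Testing the eigenvalue equation with $w$ gives $\tn w\le C\eps\|f\|_{(n)}$. So $f\neq0$, and we normalize $\|f\|=1$. Testing with $gJ$ gives
\[
 |(\fs-\sigma)(f,g)|=|\fw(gJ,w)|\le C\eps^2\|f\|_{(n)}\|g\|_{(n)} .
\]
The choice $g=f$ shows that $\|f\|_{(n)}\le Cn$. Since $|\sigma-\mu|\le C\eps^2n^2$, Lemma~\ref{ode}(iv) applies with $\eta=C\eps^2n\le C\eps$. In particular $|(f,\phi)|\ge\frac12$. Dividing $\psi$ by $(f,\phi)$, which fixes its normalization from now on, we obtain
\begin{equation}\label{first}
 \|f-\phi\|_\infty+\|(f-\phi)J\|_*\le C\eps^2n .
\end{equation}

It remains to prove that $\sup_s\|w(s,\cdot)\|\le C\eps^2n$. For linear functionals of $v\in\mathcal H_\perp$, we write $\equiv$ for equality up to an error bounded by $C\eps^2n\tn v$. By \eqref{first} and Lemma~\ref{asym},
\begin{equation}\label{weq}
 (\ft-\sigma)(w,v)=-\fw(fJ,v)\equiv-\fw(\phi J,v).
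\end{equation}
We shall construct an explicit approximate solution of this equation.

\paragraph{The corrector.}
In the sense of distributions,
\begin{equation}\label{source}
 (T-T_0)(\phi J)=(1-a)J\phi''+\big(2aXJ-(Da)J\big)\phi'+\big(D(aXJ)+VJ\big)\phi .
\end{equation}
The equation for $\phi$ gives $\phi''=-\mu\phi/p+O(1)$ and
\begin{equation}\label{osc}
 \phi''+\sigma\phi=(q+\sigma-\mu)\phi+\big((1-p)\phi'\big)'=O(n).
\end{equation}
The term $-\frac14|\kappa|^2\phi J$ is orthogonal to $v$. Terms that are $O(\eps)$ in $L^2(\Omega)$ are negligible by \eqref{A}. Thus $\fw(\phi J,v)\equiv\sum_{i=1}^4\langle y_i\beta_i,v\rangle$, where $y_1=y_4:=n\phi$, $y_2=y_3:=\phi'$ and
\[
 \beta_1:=\frac{\mu(a-1)J}{np},\quad \beta_2:=2aXJ,\quad
 \beta_3:=-(Da)J,\quad \beta_4:=\frac{D(aXJ)}{n}.
\]
We regard the $\beta_i$ as functions of $s$ with values in $H^{-1}(\omega)$. Then $\beta_1,\beta_2$ are $O(1)$ in $C^2$, and $\beta_3,\beta_4$ are $O(1/n)$ in $C^1$. By the Lax--Milgram lemma, $K^{-1}$ extends to a bounded map from $H^{-1}(\omega)$ to $\mathcal V:=H_0^1(\omega)\cap J^\perp$. So the $\mathcal V$-valued functions $b_i:=K^{-1}\beta_i$ obey the same bounds. Define
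\[
 z_0:=-\eps^2\sum_{i=1}^4y_ib_i .
\]
Since $|y_i|\le Cn$ and $|y_i'|\le Cn^2$,
\begin{equation}\label{zbound}
 \sup_{s}\big(\|\nabla'z_0(s,\cdot)\|+\eps\|\partial_sz_0(s,\cdot)\|\big)\le C\eps^2n .
\end{equation}

Each $y=y_i$ satisfies $y''+\sigma y=r_0+r_1'$ with $|r_0|+|r_1|\le Cn$. For $y=n\phi$ this is the identity in \eqref{osc}. For $y=\phi'$, take $r_0=0$ and $r_1=\phi''+\sigma\phi$. Moreover,
\[
 (yb)''+\sigma yb-(y''+\sigma y)b=2(yb')'-yb''=(yb')'+y'b' .
\]
We use the middle expression for $i=1,2$ and the last one for $i=3,4$. In both cases one integration by parts gives $|\langle(\partial_s^2+\sigma)(y_ib_i),v\rangle|\le Cn\|\nabla v\|$. Hence, with $\ft_0$ given by the same integral as before,
\[
 (\ft_0-\sigma)(z_0,v)\equiv-\fw(\phi J,v).
\]

\paragraph{The boundary layer.}
The function $z_0$ need not vanish at $s=0,L$. By \eqref{range}, the operator $B:=(\eps^{-2}K-\sigma+|\nu|+1)^{1/2}$ satisfies $B\ge1$. Put
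\[
 z_1(s):=\frac{\sinh((L-s)B)}{\sinh(LB)}\,z_0(0)+\frac{\sinh(sB)}{\sinh(LB)}\,z_0(L).
\]
The two multipliers are bounded by $1$, and their $s$-derivatives by $B\coth L$. Also $\eps\|Bg\|\le C\|\nabla'g\|$ for $g\in\mathcal V$. By the spectral theorem, $z_1$ satisfies \eqref{zbound} too, and
\[
 (\ft_0-\sigma)(z_1,v)=-(|\nu|+1)(z_1,v)\equiv0 .
\]
Now $z:=z_0-z_1$ belongs to $\mathcal H_\perp$ and $\|z\|_*\le C\eps^2n$. Lemma~\ref{asym} gives $\fw(z,v)\equiv0$. Comparing with \eqref{weq}, we find $(\ft-\sigma)(w-z,v)\equiv0$. Taking $v=w-z$ and using \eqref{C}, we get $\tn{w-z}\le C\eps^2n$. Therefore
\[
 \|w(s,\cdot)\|\le\|z(s,\cdot)\|+L^{1/2}\|\partial_s(w-z)\|\le C\eps^2n .
\]
Together with \eqref{first}, this proves
\begin{equation}\label{slice}
 \sup_{s\in I}\|\psi(s,\cdot)-\phi(s)J\|_{L^2(\omega)}\le C\eps^2n .
\end{equation}

\begin{Remark}\label{uniform}
For fixed $n$ and small $\eps$, only the first case of Lemma~\ref{coer} is needed. The constants in Theorem~\ref{main}(i) and in \eqref{slice} then depend on $\omega$ only through upper bounds for $\sup_\omega|t|$, $E_2$ and $1/\gamma$.
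\end{Remark}

\subsection{Pointwise convergence of eigenfunctions}\label{pointwise}

Let $u:=\psi-\phi J$. By \eqref{source} and \eqref{osc},
\begin{equation}\label{res}
 |\eps^2(T-\sigma)u|\le C\eps^2n\,\big(J+|\nabla'J|+|\nabla'^2J|\big),
\end{equation}
and the derivatives of $J$ can be omitted if $\Theta=0$. In the variables $(s/\eps,t)$, the operator $\eps^2(T-\sigma)$ is uniformly elliptic, in divergence form, with bounded coefficients. Local boundedness of weak solutions \cite[Thms.~8.17 and 8.25]{GT} and \eqref{slice} give
\begin{equation}\label{sup}
 |u|\le C_{\omega'}\,\eps^2n\quad\text{in }I\times\omega',\qquad\omega'\Subset\omega .
\end{equation}

If $\partial\omega$ is smooth, the same argument gives $|u|\le C\eps^2n$ in all of $\Omega$. Hence $|(-\eps^2DaD-\Delta')u|\le C\eps^2n$. As in \cite{FK}, we compare $u$ with a function of $t$ alone. Let $-\Delta'W=2$ in $\omega$ and $W=0$ on $\partial\omega$. Then $(-\eps^2DaD-\Delta')W\ge1$, so the maximum principle yields $|u|\le C\eps^2nW\le C\eps^2n\varrho$. This completes the proof of Theorem~\ref{main}(ii).

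For a planar cross-section there is a barrier that needs no regularity. Cranston and McConnell \cite{CM} proved that the Green operator $G_O$ of a bounded open set $O\subset\R^2$ satisfies
\begin{equation}\label{CMineq}
 G_Og\le c_*|O|\,g
\end{equation}
for every positive harmonic $g$, with a universal constant $c_*$. The inequality extends to positive superharmonic $g$: apply it to $G_O(\cdot,y)$ in $O\setminus\{y\}$ and use the Riesz decomposition.

\begin{Proposition}\label{planar}
If $d=3$ and $\Theta=0$, then $|\psi-\phi J|\le C\eps^2nJ$ in $\Omega$.
\end{Proposition}

\begin{proof}
Let $\Lambda:=E_2+2$. Choose a compact set $\omega_0\subset\omega$ so large that $O:=\omega\setminus\omega_0$ satisfies $c_*\Lambda|O|\le\frac12$ and has first Dirichlet eigenvalue at least $\Lambda$. The latter is possible by the Faber--Krahn inequality. By \eqref{CMineq}, $W:=\sum_{i\ge0}(\Lambda G_O)^iJ$ satisfies
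\[
 J\le W\le2J,\qquad W-J\in H_0^1(O),\qquad -\Delta'W=E_1J+\Lambda W\ \text{ in }O .
\]
Since $E_1+\eps^2(\sigma-V)\le\Lambda-1$, we have $\eps^2(T-\sigma)W\ge J$ in $I\times O$, and $\ft-\sigma$ is positive definite on $H_0^1(I\times O)$. Apply \eqref{sup} to a neighbourhood $\omega'$ of $\omega_0$. For $C$ large, the functions $\pm u-C\eps^2nW$ are subsolutions in $I\times O$ by \eqref{res}, and their positive parts lie in $H_0^1(I\times O)$. Hence these positive parts vanish.
\end{proof}

\section{Nodal sets}\label{S4}

\subsection{Contact with the boundary}\label{contact}

We prove Theorem~\ref{main}(iii). Suppose that $\nodal(\psi)\subset[\eta,L-\eta]\times\omega_0$ for some $\eta>0$ and some compact $\omega_0\subset\omega$. The complement of this product in $\Omega$ is connected. Changing the signs of both $\psi$ and $\phi$ if necessary, we may assume that $\psi>0$ there.

Let $0\le\zeta\in C_0^\infty(I)$, regarded as a function on $\Omega$. Extend $\ft$ to $H^1(\Omega)$ by the same integral. We claim that
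\begin{equation}\label{flux}
 (\ft-\sigma)(\psi,\zeta)\le0 .
\end{equation}
Take $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near the product above. Then $(\ft-\sigma)(\psi,\chi\zeta)=0$. Next, test the equation with $(1-\chi)\zeta\min\{\psi_+/\tau,1\}\in H_0^1(\Omega)$, where $\tau>0$. The term in which the derivative falls on the last factor is non-negative. Dropping it and letting $\tau\to0$ gives $(\ft-\sigma)(\psi,(1-\chi)\zeta)\le0$. This proves \eqref{flux}.

Since $n\ge2$, the function $\phi$ has a negative minimum at some $s_0$, and $\phi(s_0)\le-c$ by Lemma~\ref{ode}(ii). As $|\phi'|\le C/\eps$, we have $\phi\le-c/2$ for $|s-s_0|\le c'\eps$. Take $\zeta(s):=\zeta_0((s-s_0)/\eps)$, with a fixed non-zero $0\le\zeta_0\in C_0^\infty(-c',c')$. Integrating by parts and using \eqref{slice} and \eqref{osc}, we obtain
\begin{align*}
 \eps^2(\ft-\sigma)(\psi,\zeta)
 &=-\big(\psi,\ \eps^2\zeta''+(\eps^2\sigma+E_1)\zeta\big)+O(\eps^2)\\
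 &=-\int_\omega J\,dt\int_I\big(\eps^2(\phi''+\sigma\phi)+E_1\phi\big)\zeta\,ds+O(\eps^2)
 \ \ge\ c\eps-C\eps^2 .
\end{align*}
This contradicts \eqref{flux}.

\subsection{Lipschitz cross-sections}\label{Lip}

Put $M:=(2E_2+2)^{1/2}$. By Lemma~\ref{ode}(iii) and \eqref{nbound}, we can fix $r\in(0,1/M]$, independent of $\eps$ and $n$, so that consecutive points of $Z_n$ are more than $2r\eps$ apart.

\begin{Proposition}\label{quot}
Let $\omega$ be Lipschitz, $s_0\in[r\eps,L-r\eps]$ and $t\in\omega$. If $|\phi(s_0)|>C\eps^2n$, then $\sgn\psi(s_0,t)=\sgn\phi(s_0)$. If $\psi(s_0,t)=0$, then $\phi'(s_0)\,\partial_s\psi(s_0,t)>0$.
\end{Proposition}

In this subsection we use the variables $x:=(s-s_0)/\eps$ and $t$, and $\nabla$ refers to them. Let $Q_{r'}:=(-r',r')\times\omega$ for $r'\le r$. Equation \eqref{geom} becomes $L_E\Psi=0$ with $E=\eps^2\lambda$, where
\[
 L_E:=-\dv(A\nabla\,\cdot\,)-Eh,\qquad
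 A:=h^{-1}\xi\otimes\xi+h\diag(0,1,\dots,1),
\]
and $\xi:=(1,-\eps\Theta t)$. The coefficients are smooth, and $\|A-1\|_{C^2}+\|h-1\|_{C^2}\le C\eps$. We consider all $E\in[0,E_2+1]$. By the choice of $r$, the operator $L_E$ is uniformly coercive on $H_0^1(Q_r)$. It has the strictly positive supersolution $\cos Mx$, so it obeys the maximum principle.

We use two standard facts about Lipschitz domains. The first is that $J$ vanishes continuously on $\partial\omega$ and that, for some $m\ge1$,
\begin{equation}\label{Jfacts}
 J\ge c\varrho^m,\qquad |\nabla^jJ|\le CJ\varrho^{-j}\ \ (j=1,2),\qquad
 1+\frac{|\nabla J|^2}{J^2}\ge\frac{c}{\varrho^2}.
\end{equation}
The first two bounds follow from Harnack chains and interior estimates. For the third, recall that a positive harmonic function $g$ vanishing on a Lipschitz graph satisfies $|\nabla g|\ge cg/\dist(\cdot,\text{graph})$ near the graph \cite[Ch.~11]{CS}. Apply this to $e^{\sqrt{E_1}z}J(t)$ in $\omega\times\R$.

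The second fact is the boundary Harnack principle \cite{CFMS}, \cite[Ch.~11]{CS}. Fix $t_0\in\omega$ and $0<r''<r'\le r$. Suppose that $L_Ev=0$, $L_{E'}U=0$ and $U>0$ in $Q_{r'}$, and that $v$ and $U$ vanish continuously on the lateral boundary. Then
\begin{equation}\label{BHP}
 \|v/U\|_{C^\alpha(Q_{r''})}\le C\,\|v\|_{L^2(Q_{r'})}/U(0,t_0),
\end{equation}
where $\alpha=\alpha(\omega)\in(0,1)$ and $C$ also depends on $r',r''$. The principle is usually stated for two positive solutions of one divergence-form equation without lower-order terms. To reduce to that case, note that $e^{\sqrt Ez}v$ and $e^{\sqrt{E'}z}U$ are both annihilated by $\dv A\nabla+h\partial_z^2$. Local boundedness controls the supremum of the first function by its $L^2$-norm. On a smaller cylinder, it is the difference of the solutions whose boundary values are its positive and negative parts.

\paragraph{Barriers.}
Put $\theta:=\alpha/(4m)$ and
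\[
 W_-:=J^{1-\theta}\cos Mx,\qquad W_+:=J^{1+\theta}\cosh Mx .
\]
We have $-\Delta'J^\beta=J^\beta\big(\beta(1-\beta)|\nabla J|^2/J^2+\beta E_1\big)$. By \eqref{Jfacts} and the choice of $M$,
\begin{equation}\label{barrier}
 L_EW_-\ge cJ^{1-\theta}\varrho^{-2},\qquad
 L_EW_+\le-cJ^{1+\theta}\varrho^{-2}\qquad\text{in }Q_r .
\end{equation}
Indeed, these inequalities hold for $-\Delta-E$, and passing to $L_E$ changes the left-hand sides by $O(\eps J^{1\mp\theta}\varrho^{-2})$.

Let $U_E$ solve $L_EU_E=0$ in $Q_r$, with $U_E=J$ on $\partial Q_r$, and put $U:=U_{E_1}$. The maximum principle gives
\begin{equation}\label{Ubounds}
 cJ^{1+\theta}\le U_E\le CJ^{1-\theta}.
\end{equation}

\begin{Lemma}\label{compare}
Let $0<r''<r'<r$. Suppose that $v\in C^2(Q_{r'})\cap C(\overline{Q_{r'}})$ vanishes on the lateral boundary and that $\|v\|_{L^2(Q_{r'})}\le\eta$.
\begin{enumerate}
\item[(i)] If $|L_Ev|\le\eta J^{1-\theta}\varrho^{-2}$, then $|v|\le C\eta J^{1-\theta}$ in $Q_{r''}$.
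\item[(ii)] If $|L_Ev|\le\eta J^{1+\theta}\varrho^{-2}$, then $|v|\le C\eta U$ in $Q_{r''}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\tilde v$ solve $L_E\tilde v=0$ in $Q_{r'}$, with the boundary values of $v$. In case (i), \eqref{barrier} gives $|v-\tilde v|\le C\eta W_-$. In case (ii), we use the supersolution $CU_E-W_+$, which is non-negative by \eqref{Ubounds}, and obtain $|v-\tilde v|\le C\eta U_E$. In both cases $\|\tilde v\|_{L^2(Q_{r'})}\le C\eta$. By \eqref{BHP}, $|\tilde v|\le C\eta U$ and $U_E\le CU$ in $Q_{r''}$. Both claims now follow, using \eqref{Ubounds} for (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{quot}]
Each estimate below holds in $Q_{r'}$ for every fixed $r'<r$, with constants depending on $r'$. Put
\[
 E:=\eps^2\lambda_n,\qquad e:=E-E_1=\eps^2\sigma,\qquad
 N:=|\phi(s_0)|+\eps n,\qquad u:=\frac{h^{-1/2}\psi}{N}.
\]
Then $L_Eu=0$. Let $F_0(x)$ solve
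\[
 F_0''+eF_0=0,\qquad F_0(0)=\phi(s_0)/N,\qquad F_0'(0)=\eps\phi'(s_0)/N .
\]
This function and its derivatives are bounded. We shall prove that $F:=u/U$ satisfies
\begin{equation}\label{goal}
 |F-F_0|+|F_x-F_0'|\le C\eps .
\end{equation}

\emph{Energy estimates.}
By \eqref{osc}, $\phi(s_0+\eps x)/N=F_0(x)+O(\eps)$. Hence \eqref{slice} gives $\|u-F_0J\|_{L^2(Q_r)}\le C\eps$. Both $L_E(F_0J)$ and $L_{E_1}J$ are $O(\eps)$ in $H^{-1}(Q_r)$, since they would vanish for $A=1$ and $h=1$. Caccioppoli's inequality and coercivity yield
\begin{equation}\label{energy}
 \|u-F_0J\|_{H^1}+\|U-J\|_{H^1}\le C\eps .
\end{equation}

\emph{Pointwise estimates with a loss.}
For any function $g$ we have $L_E(Ug)=U\mathcal Mg$, where
\[
 \mathcal Mg:=-\dv(A\nabla g)-2A\nabla\log U\cdot\nabla g-ehg .
\]
Thus $\mathcal MF=0$, and $\|F\|_{C^\alpha}\le C$ by \eqref{BHP}. We apply Harnack's inequality and interior Schauder estimates in balls of radius $c\varrho$, in the case of $F$ after subtracting its value at the centre. This gives
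\begin{equation}\label{schauder}
 |\nabla^jU|+|\nabla^ju|\le CU\varrho^{-j},\qquad
 |\nabla^jF|\le C\varrho^{\alpha-j}\qquad(j=1,2).
\end{equation}
Let a superscript $\tau$ denote the difference quotient in $x$ with step $\tau$. Then
\[
 L_{E_1}U^\tau=\dv\big(A^\tau\nabla U(x+\tau,t)\big)+E_1h^\tau U(x+\tau,t)
 =O(\eps J^{1-\theta}\varrho^{-2}),
\]
and $\|U^\tau\|_{L^2}\le C\eps$ by \eqref{energy}. We apply Lemma~\ref{compare}(i), let $\tau\to0$, and use the interior gradient estimate. The same argument applies to $u$, with $\eta=C$. We obtain
\begin{equation}\label{Ux}
 |U_x|+\varrho|\nabla U_x|\le C\eps J^{1-\theta},\qquad |u_x|\le CJ^{1-\theta}.
\end{equation}
By \eqref{Ubounds}, the function $G:=U_x/U$ therefore satisfies $|G|+\varrho|\nabla G|\le C\eps J^{-2\theta}$.

\emph{Removing the loss.}
For $y=F_0$ or $y=F_0'$ we have $y''+ey=0$, so
\[
 \mathcal My=-2Gy'+O(\eps/\varrho).
\]
Differentiating $\mathcal MF=0$ gives
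\[
 \mathcal MF_x=\dv(A_x\nabla F)+2(A_x\nabla\log U+A\nabla G)\cdot\nabla F+eh_xF .
\]
By \eqref{schauder}, all these expressions are $O(\eps J^{-2\theta}\varrho^{\alpha-2})$. Consider
\[
 v_1:=U(F-F_0)=u-F_0U,\qquad v_2:=U(F_x-F_0')=u_x-FU_x-F_0'U .
\]
Since $\varrho^\alpha\le CJ^{4\theta}$, we get
\[
 |L_Ev_i|\le C\eps J^{1-3\theta}\varrho^{\alpha-2}\le C\eps J^{1+\theta}\varrho^{-2}.
\]
By \eqref{energy}, $\|v_i\|_{L^2}\le C\eps$. By \eqref{Ubounds} and \eqref{Ux}, both functions vanish continuously on the lateral boundary. Lemma~\ref{compare}(ii) now gives \eqref{goal}.

\emph{Conclusion.}
We have $\psi=Nh^{1/2}UF$, and we use \eqref{goal} at $x=0$. The signs of $\psi(s_0,t)$ and $\phi(s_0)$ agree if $|\phi(s_0)|>C\eps N$, and hence if $|\phi(s_0)|>2C\eps^2n$. If $\psi(s_0,t)=0$, it follows that $|\phi(s_0)|\le2C\eps^2n$. Then $N\le2\eps n$, and $|\phi'(s_0)|\ge cn$ by Lemma~\ref{ode}(ii). So $|F_0'(0)|\ge c/2$, and $F_x(0,t)$ has the sign of $\phi'(s_0)$. Since $F(0,t)=0$, this is also the sign of $\partial_s\psi(s_0,t)$.
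\end{proof}

\subsection{Convergence of nodal domains}\label{domains}

Assume either hypothesis of Theorem~\ref{main}(iv), and let $r$ be as in Section~\ref{Lip}. By Lemma~\ref{ode}(iii) and Proposition~\ref{planar} or~\ref{quot}, the sign statement in (iv) holds for $s\in[r\eps,L-r\eps]$. In particular, $\psi$ has the sign of $\phi$, say positive, on all of $\{r\eps\}\times\omega$.

The negative part of $\psi$, restricted to the slab $(0,r\eps)\times\omega$, thus belongs to $H_0^1$ of that slab. On this space,
\[
 \eps^2(\ft-\sigma)[v]\ge\tfrac14\eps^2\|\partial_sv\|^2-(E_2+1)\|v\|^2
 \ge\Big(\frac{\pi^2}{4r^2}-E_2-1\Big)\|v\|^2,
\]
and the last constant is positive. Testing the equation with the negative part shows that it vanishes. By Harnack's inequality, $\psi>0$ in the slab. The other end is treated in the same way, and the sign statement follows.

There are now $n$ full cross-sections on which $\psi$ has alternating signs. Hence $\psi$ has at least $n$ nodal domains, and exactly $n$ by Courant's theorem. This proves (iv).

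Let $\omega$ be Lipschitz and fix $t\in\omega$. The function $\psi(\cdot,t)$ has no zeros in $I$ outside the disjoint intervals $|s-s_j|\le C\eps^2$, and it changes sign across each of them. On each interval $\phi'$ has a fixed sign, by Lemma~\ref{ode}(ii). By Proposition~\ref{quot}, $\partial_s\psi$ has this sign at every zero in the interval. So there is exactly one such zero $g_j(t)$, and $g_j$ is smooth by the implicit function theorem. This proves (v) and completes the proof of Theorem~\ref{main}.

\subsection{The limiting operator}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $\|p-1\|_\infty+\|q-v_0\|_\infty\le C\eps^b$. For $b=1$ this is \eqref{coeff}. For $b=2$, the terms of order $\eps$ in $a$ and $V$ are linear in $t$ and drop out of \eqref{pq}. The minimax principle gives $|\mu_n-\mu_n^0|\le C\eps^bn^2$. Lemma~\ref{ode}(iv), applied to $S_0$ with $f=\phi_n$, then gives $\|\phi_n-\phi_n^0\|_\infty\le C\eps^bn$ for a suitable sign of $\phi_n^0$. Since $J\le C\varrho$ for smooth $\omega$, the claims on eigenvalues and eigenfunctions follow.

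By Lemma~\ref{ode}(iii), $\phi_n$ and $\phi_n^0$ have the same sign at distance more than $C\eps^b$ from $\nodal(\phi_n^0)\cup\{0,L\}$. Neither function has an interior zero within $c/n$ of an endpoint. If $\eps^bn$ is below a small constant, their signs therefore agree near the endpoints too. Then $\nodal(\phi_n)$ lies within $C\eps^b$ of $\nodal(\phi_n^0)$, and the sign statement follows from Theorem~\ref{main}(iv). Otherwise, every $s\in I$ is within $C/n\le C\eps^b$ of $\nodal(\phi_n^0)$, and there is nothing to prove.
\end{proof}

\section{Optimality}\label{S5}

We prove the three parts of Theorem~\ref{sharp} in turn.

\subsection{The rate}

Here $n$ is fixed, and $s_j\to s^0$ as $\eps\to0$. Put
\[
 u_\eps(x,t):=\frac{(\psi-\phi J)(s_j+\eps x,t)}{\eps^2\phi'(s_j)} .
\]
By Theorem~\ref{main}(ii), $|u_\eps|\le C\varrho$. For bounded $x$, both $\phi$ and $\phi''$ are $O(\eps)$ at $s_j+\eps x$. By \eqref{source}, $\eps^2(T-\sigma)u_\eps\to-2X(s^0)J$ locally uniformly. Interior estimates show that every sequence $\eps\to0$ has a subsequence along which $u_\eps$ converges locally uniformly to a solution of
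\[
 (-\partial_x^2-\Delta'-E_1)u=-2X(s^0)J\quad\text{in }\R\times\omega,\qquad |u|\le C\varrho .
\]
Expanding in transverse eigenfunctions and using boundedness in $x$, we find $u=(c_0-\Upsilon)J$ for some $c_0\in\R$. Since $g_j(t)-s_j=O(\eps^2)$, the equation $\psi(g_j(t),t)=0$ gives
\[
 \eps^{-2}\big(g_j(t)-s_j\big)\to\Upsilon(t)-c_0
\]
along the subsequence. Taking differences removes $c_0$ and proves the formula. Finally, $\Upsilon J\perp J$. So $\Upsilon$ is constant only if it vanishes, that is, only if $X(s^0)J\equiv0$.

\subsection{The range}

Put $\sigma^+:=\gamma\eps^{-2}+\nu+\delta$, and let $P$ be the spectral projection of $T$ for $(-\infty,\sigma^+]$. By Lemma~\ref{asym}, $\eps^2\ft[u]\ge\frac12\|u\|_*^2-E_1\|u\|^2$, so $\|u\|_*\le C\|u\|$ on the range of $P$. Let $w_*$ be a normalized minimizer in the definition of $\nu$. It is smooth in $s$ and independent of $\eps$.

Suppose that (v) holds, with constant $C_0$, for all elements $\psi_n=f_nJ+w_n$ of an orthonormal eigenbasis with $\sigma_n\le\sigma^+$. We claim that
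\begin{equation}\label{Pw}
 \|Pw_*\|^2\le\sum_{\sigma_n\le\sigma^+}\|w_n\|^2\le C\eps .
\end{equation}
There are $O(1/\eps)$ indices satisfying \eqref{range}, and each has $\|w_n\|\le C\eps$ by \eqref{slice}.

For any other index in the sum, $\mu_n\ge\sigma_n\ge\gamma\eps^{-2}-C$. Put $\mu':=\min\{\mu_n,2\gamma\eps^{-2}\}$. By Sturm's comparison theorem, consecutive points of $Z_n$ are at most $\pi(1+C\eps)/\sqrt{\mu'}$ apart. By (v), the same holds, with a larger $C$, for the zeros of $\psi_n(\cdot,t)$ for every $t$. The one-dimensional Poincar\'e inequality gives $\|\partial_s\psi_n\|^2\ge\mu'-C/\eps$. Since $|\fw[\psi_n]|\le C/\eps$,
\[
 \sigma_n=\ft[\psi_n]\ge\mu'-C/\eps+\gamma\eps^{-2}\|w_n\|^2 .
\]
As $\sigma_n\le\sigma^+$, this forces $\mu'=\mu_n$. Hence $\|w_n\|^2\le C\eps$ and $|\mu_n-\gamma\eps^{-2}|\le C/\eps$. By Lemma~\ref{ode}(i), only $O(1)$ indices satisfy the last inequality. This proves~\eqref{Pw}.

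Now $(\ft-\sigma^+)[w_*]=-\delta+O(\eps)$. On the other hand, the spectral theorem and Lemma~\ref{asym} give
\begin{align*}
 (\ft-\sigma^+)[w_*]&\ge(\ft-\sigma^+)(Pw_*,w_*)\\
 &=-\big(Pw_*,\ \partial_s^2w_*+(\nu+\delta)w_*\big)+\fw(Pw_*,w_*)\\
 &\ge-C\|Pw_*\|\ \ge\ -C\eps^{1/2}.
\end{align*}
This is a contradiction for small $\eps$.

\subsection{The cross-section}

The idea is that, in a thin spiral channel of a twisted tube, the sign of an eigenfunction is carried along curves on which $s$ decreases slowly. A channel with many turns carries it over a distance of order one.

\paragraph{The construction.}
Let $d=3$, $L=1$ and $\kappa=0$, and let the frame rotate at unit speed. Then $p=1$ and $q$ is constant, so we may take $\phi_2=-\sqrt2\sin2\pi s$. Write $B_R$ for the disc of radius $R$ about the origin. Fix $R>1$ so close to $1$ that every domain $B_1\subset\omega\subset B_R$ has $\gamma\ge c$ and $\|J\|_{L^2(B_{1/2})}\ge c$. This is possible by domain monotonicity, and because $J$ almost minimizes the Rayleigh quotient of $B_R$ and so is close in $L^2$ to its ground state.

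By Remark~\ref{uniform}, \eqref{slice} and local boundedness, there is $\eps_0>0$ with the following property. For all such $\omega$ and all $\eps\le\eps_0$, the eigenvalue $\lambda_2$ is simple, and $u:=\psi_2$ satisfies
\begin{equation}\label{start}
 |u|\le C_1,\qquad \sup_{B_{1/2}}u(0.85,\cdot)\ge c,\qquad \inf_{B_{1/2}}u(0.15,\cdot)<0,
\end{equation}
with constants independent of $\omega$.

Fix sequences $\eps_0\ge\eps_j\downarrow0$ and $1<b_j\uparrow R$. In polar coordinates $(r,\tau)$ in the $t$-plane, define
\[
 \Sigma_j:=\{r=b_j+\eta_j\tau/\pi:\ 0\le\tau\le\tau_j+2\pi\},\qquad
 \omega:=B_R\setminus\bigcup_{j\ge1}\Sigma_j .
\]
The numbers $\tau_j,\eta_j>0$ are chosen inductively, with $\eta_j$ so small that $\Sigma_j\subset B_{b_{j+1}}$. Then $\omega$ is open and connected. Suppose that $\Sigma_1,\dots,\Sigma_{j-1}$ are given, and write $\eps,b,\eta$ for $\eps_j,b_j,\eta_j$. We shall choose $\tau_j$ so that, for all small $\eta$ and whatever the later slits are, the inclusion
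\begin{equation}\label{false}
 \nodal(u)\subset\{|s-\tfrac12|\le\tfrac14\}
\end{equation}
is impossible. Assume \eqref{false}. By \eqref{start}, $u>0$ for $s>\frac34$ and $u<0$ for $s<\frac14$. The constants below may depend on everything except $\eta$ and the later slits.

\paragraph{The channel.}
Dilate the tube by $1/\eps$ and use cylindrical coordinates $(z,r,\vartheta)$, so that $s=\eps z$ and $\tau=\vartheta-\eps z$. Then $(\Delta+E)u=0$, where $E=\eps^2\lambda_2$ is bounded. We let $\vartheta$ and $\tau$ range over $\R$. The channel between successive turns of $\Sigma_j$ is
\[
 0<s<1,\qquad0<\tau<\tau_j,\qquad
 |\xi|<1,\quad\text{where }\ \xi:=\frac{r-b}{\eta}-1-\frac\tau\pi .
\]
Consider the plane with Cartesian coordinates $(z,b\vartheta)$. Choose new Cartesian coordinates $(y,\zeta)$ in it, with $y:=b\tau/\sqrt{1+\eps^2b^2}$, so that the segment $\{\tau=0,\ 0.8\le s\le0.9\}$ becomes $\{y=0,\ |\zeta|\le\ell\}$. Along the line $\zeta=0$, the coordinate $s$ decreases linearly in $y$; this is where the twisting is used. Let $y=H$ be the point of this line where $s=0.1$, and choose $\tau_j$ so that $\tau=\tau_j$ corresponds to $y=3H$. The triangle
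\[
 \mathcal A:=\{y\ge0,\ y/H+|\zeta|/\ell\le1\}
\]
lies in $\{0.1\le s\le0.9\}$. Let $x_*$ be the point of the channel with $\xi=\zeta=0$ and $s=0.2$. Then $0<y(x_*)<H$ and $u(x_*)<0$.

In the channel $r=b+O(\eta)$. Hence, for a smooth function $\chi$ and an affine function $Y$ of $(y,\zeta)$,
\begin{equation}\label{WKB}
 \eta^2e^{Y/\eta}(\Delta+E)\big(\chi(\xi)e^{-Y/\eta}\big)=\chi''+|\nabla Y|^2\chi+O(\eta).
\end{equation}
Choose $k>0$ small, and then $\beta\in(\frac\pi2,2)$ close to $\frac\pi2$, so that $(\beta-k/H)^2+k^2/\ell^2<\pi^2/4$. Put
\[
 Y_0:=\beta y,\qquad Y_{1,2}:=\beta y+k\Big(1-\frac yH\pm\frac\zeta\ell\Big),\qquad Y_3:=3H-y .
\]
Pick $\beta'<\frac\pi2$ larger than $|\nabla Y_i|$ for $i=1,2,3$, and pick $\xi_0\in(\frac{\pi}{2\beta},1)$. Let
\[
 \chi_0(\xi):=\cos\beta\xi-\cos\beta\xi_0,\qquad\chi_1(\xi):=\cos\beta'\xi .
\]
For small $\eta$, the right-hand side of \eqref{WKB} is positive for the pair $(\chi_0,Y_0)$. It is negative for $(\chi_1,Y_i)$ with $i=1,2,3$, and for $(\chi_1,0)$. The last fact shows that the maximum principle for $\Delta+E$ holds in the channel.

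\paragraph{A lower bound at the entrance.}
There is $m>0$ such that, for small $\eta$,
\begin{equation}\label{entrance}
 u\ge2\eta^m\qquad\text{on }\{y=0,\ |\zeta|\le\ell,\ |\xi|\le\xi_0\}.
\end{equation}
To see this, start from a point of this set. Move with $s$ and $r$ fixed to the angle $\tau=-\eta$, and then radially inwards by a small fixed distance. Along this path the distance to the boundary is at least $c(\eta+(b-r)_+)$. Continue, within a fixed compact subset of $(\frac34,1)\times(B_b\setminus\bigcup_{i<j}\Sigma_i)$, to a point where $u\ge c/2$, as provided by \eqref{start}. The whole path is covered by a Harnack chain of $O(\log(1/\eta))$ balls in which $u>0$. This gives \eqref{entrance}.

\paragraph{The comparison.}
Define
\[
 W:=\eta^m\chi_0(\xi)e^{-Y_0/\eta}-\frac{C_1+2}{\cos\beta'}\,\chi_1(\xi)\sum_{i=1}^3e^{-Y_i/\eta}.
\]
Then $(\Delta+E)W\ge0$ in the channel. Note that $\chi_0\le2$, and that $\min\{Y_1,Y_2\}\le Y_0$ outside $\mathcal A$. We check that $W\le u$ on the boundary of the channel.
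\begin{itemize}\itemsep0pt
\item On the walls $|\xi|=1$ we have $\chi_0\le0$, so $W\le0=u$.
\item The ends $s=0,1$ lie outside $\mathcal A$, so again $W\le0=u$.
\item On $\{y=0,\ |\zeta|\ge\ell\}$ and on $\{y=3H\}$, one of $Y_1,Y_2,Y_3$ is non-positive, so $W\le-C_1\le u$.
\item On $\{y=0,\ |\zeta|\le\ell\}$ we use \eqref{entrance} if $|\xi|\le\xi_0$, and $\chi_0\le0\le u$ otherwise.
\end{itemize}
Hence $W\le u$ in the channel. At $x_*$ we have $\chi_0>0$ and $Y_0<\min\{Y_1,Y_2,Y_3\}$. So $u(x_*)\ge W(x_*)>0$ for small $\eta$, which contradicts $u(x_*)<0$. Thus \eqref{false} fails, and the induction can be continued. This completes the proof of Theorem~\ref{sharp}.

\end{document}
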